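\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\n}{\mathfrak n}
\newcommand{\vv}{\mathfrak v}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\thispagestyle{empty}

\bigskip

\centerline{\bf Poisson structures on Hermitian symmetric spaces}
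\centerline{\bf and Bondal's conjecture}

\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
We consider an irreducible compact Hermitian symmetric space which is not a projective space, a quadric or a Grassmannian of $2$-planes. We show that its holomorphic Poisson structures are in bijection with the gauge classes of formal solutions of the classical Yang-Baxter equation with spectral parameter. We identify the modular vector field with translation along the curve attached to such a solution, and we deduce Bondal's conjecture on degeneracy loci for all Poisson structures on these spaces.

\bigskip

\section*{Introduction}

Let $\pi$ be a holomorphic Poisson structure on a Fano manifold $X$, and let $D_{2k}$ be the set of points where its rank is at most $2k$. Bondal conjectured in 1993 \cite{Bo} that
$$
\dim D_{2k} \geq 2k+1 \qquad \text{whenever } 0 \leq 2k < \dim X \ .
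$$
For the first locus where the rank drops, the bound is due to Polishchuk \cite{Po} and Beauville \cite{Be}. The submaximal locus was treated by Gualtieri and Pym \cite{GP} in even dimensions, and recently by Druel, Pereira, Pym and Touzet \cite{DPPT} in odd dimensions. These results give the conjecture in dimensions up to five. Aza \cite{Az} has shown that, of two consecutive distinct loci, at least one satisfies the bound. The Poisson structures themselves have been classified on $\mathbb P^3$ and on the other Fano threefolds of Picard number one \cite{CL} \cite{LPT}.

A large supply of Poisson structures in higher dimensions comes from the classical Yang-Baxter equation, whose nondegenerate solutions were sorted by Belavin and Drinfeld \cite{BD} into elliptic, trigonometric and rational ones. Manin triples in loop algebras give Poisson structures on affine Grassmannians (see \cite{KWWY}), and in the elliptic case related structures on moduli spaces of bundles were introduced by Feigin and Odesskii \cite{FO}.

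In this paper we prove that there are no other Poisson structures on the following Fano manifolds, and that Bondal's conjecture holds for each of them:
\begin{itemize}
\item the Grassmannians ${\rm Gr}(a,N)$, for $3 \leq a \leq N-3$,
\item the Lagrangian Grassmannians ${\rm LG}(n,2n)$, for $n \geq 3$,
\item the spinor varieties ${\rm OG}(n,2n)$, for $n \geq 5$,
\item the Cayley plane $E_6/P_1$ and the Freudenthal variety $E_7/P_7$.
\end{itemize}
They have Picard number one and unbounded dimension, and no hypothesis is made on the Poisson structure. We do not prove the conjecture for arbitrary Fano manifolds.

In Section \ref{first}, we compare the multivector fields on these manifolds with the cohomology of the Lie algebra $z^{-1}\g[z^{-1}]$. A theorem of Garland and Lepowsky \cite{GL}, which extends Kostant's work on abelian subalgebras \cite{Ko}, shows that they agree in degrees at most three (Proposition \ref{comparison}).

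Section \ref{second} contains the classification (Theorem \ref{classification}): every Poisson structure is the constant term of a formal $r$-matrix, which is unique up to gauge equivalence.

In Section \ref{third}, we attach to the $r$-matrix a projective curve with a vector field, and to each point of $X$ a sheaf of Lie algebras on this curve. The passage from $r$-matrices to curves goes back to Cherednik \cite{Ch} and Ostapenko \cite{Os}, and was developed in \cite{BG} \cite{Ab}; we prove the facts that we need. We then find the directions in $X$ along which the sheaf is constant up to translation (Proposition \ref{directions}). The modular vector field is one of them.

In Section \ref{fourth}, we deduce that every minimal subvariety invariant under the Hamiltonian and modular vector fields is unimodular (Theorem \ref{unimodular}). An integration by parts, which is a variant of the argument with directed currents in \cite{DPPT}, then gives Bondal's bound (Theorem \ref{bondal}).

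The Appendix (Section \ref{appendix}) proves a lemma on first-order deformations used in Section \ref{fourth}.

Several questions are not answered here.
\begin{enumerate}
\item On projective spaces, quadrics and ${\rm Gr}(2,N)$, the Jacobi identity involves only part of the third cohomology of $z^{-1}\g[z^{-1}]$. Is there an algebraic structure which replaces the $r$-matrix in these cases?
\item Do other parabolic subalgebras of affine Lie algebras classify the Poisson structures on the remaining flag varieties?
\item Can the quantizations of an $r$-matrix be used to quantize the homogeneous coordinate rings of the manifolds above?
\end{enumerate}

\bigskip

\noindent{\it Conventions.}
We work over $\C$. A Poisson structure $\pi$ has bracket $\{f,g\} = \pi(df,dg)$, and the Hamiltonian vector field of $g$ is $H_g = \{\cdot\,,g\} = \pi^\sharp dg$. We write $F_x$ for the image of $\pi^\sharp$ at $x$.

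The letter $\g$ denotes a simple Lie algebra, $G$ its adjoint group, and $(~,~)$ its Killing form. We fix an orthonormal basis $(e_i)$ and set $t = \sum_i e_i \otimes e_i$. Then $\sum_i (\ad e_i)^2$ is the identity of $\g$. Multivectors are identified with skew-symmetric tensors. Finally, $\OO = \C[[z]]$, $\KK = \C((z))$, $\g_\OO = \g \otimes \OO$ and $\g_\KK = \g \otimes \KK$.

\section{Multivector fields on cominuscule varieties}\label{first}

\subsection{Cominuscule varieties}

Fix a Cartan subalgebra and a Borel subalgebra of $\g$, and let $\theta$ be the highest root. Let $\alpha$ be a simple root whose coefficient in $\theta$ is $1$. The coefficient of $\alpha$ defines a grading $\g = \g_{-1} \oplus \g_0 \oplus \g_1$, and there is a unique $h \in \g_0$ such that $\ad h$ acts on $\g_j$ as multiplication by $j$. We set $\p = \g_0 \oplus \g_1$ and $\uu = \g_1$. The subalgebra $\uu$ is abelian, and $\uu = \p^\perp$.

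The quotient $X = G/P$, where $P$ has Lie algebra $\p$, is called a {\em cominuscule variety}. These varieties are the irreducible compact Hermitian symmetric spaces, and they are Fano. For $x = gP$, we denote by $\p_x$ and $\uu_x$ the conjugates of $\p$ and $\uu$ by $g$. Any conjugate of $h$ by such a $g$ is called a {\em grading element at} $x$. Each $b \in \g$ generates a vector field $b_X$ on $X$, with $[a_X,b_X] = -[a,b]_X$, and
$$
T_xX = \g/\p_x \ , \qquad T_x^*X = \uu_x \ .
$$

Let $\alpha_0 = \delta - \theta$ be the additional simple root of the affine Lie algebra of $\g$.

\begin{definition}
The cominuscule variety $X$ is {\em remote} if the distance from $\alpha_0$ to $\alpha$ in the extended Dynkin diagram is at least $3$.
\end{definition}

This distance is $\min(a,N-a)$ for ${\rm Gr}(a,N)$, $n$ for ${\rm LG}(n,2n)$, and $n-2$ for ${\rm OG}(n,2n)$ with $n \geq 4$. It is $4$ for the Cayley plane, $6$ for the Freudenthal variety, and $2$ for the quadrics of dimension at least $3$. The remote varieties are therefore those listed in the Introduction.

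\subsection{The complex of the current algebra}

The Lie algebra $\g_\KK$ has the invariant form $\operatorname{Res}_{z=0}(a(z),b(z))\,dz$. The subalgebras $\g_\OO$ and $\n = z^{-1}\g[z^{-1}]$ are isotropic and complementary, and $\g_\OO$ is the dual of $\n$.

The space $C^p$ of $p$-cochains on $\n$ is thus the space of skew-symmetric series in $\g^{\otimes p}[[z_1, \ldots, z_p]]$. We give weight $p+k$ to the terms of total degree $k$, so that
$$
C^p = \prod_{j \geq p} C^p_j \ , \qquad C^p_p = \wedge^p \g \ , \qquad C^1_j = z^{j-1}\g \ .
$$
The Chevalley-Eilenberg differential $d$ of $\n$ preserves the weight. The Schouten bracket of $\g_\OO$ satisfies
$$
[C^p_i, C^q_j] \subset C^{p+q-1}_{i+j-1} \ .
$$
Since $(\g_\KK, \g_\OO, \n)$ is a Manin triple, $d$ is a derivation of this bracket (see \cite{Dr} \cite{ES}).

For a cominuscule variety $X$, we define
$$
\ev \colon C^p \to H^0(X, \wedge^p T_X)
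$$
by taking the constant term and applying $b \mapsto b_X$ to each factor. Up to sign, $\ev$ preserves Schouten brackets, and it vanishes in weights $j > p$. The value of $\ev c$ at $x$ is the restriction of the cochain $c$ to the abelian subalgebra $z^{-1}\uu_x$ of $\n$. It follows that $\ev \circ \, d = 0$.

\subsection{Comparison in low degrees}

For an element $w = s_{i_1} \cdots s_{i_p}$ of the affine Weyl group, in reduced form, let
$$
\Phi_w = \{\alpha_{i_1}, \ s_{i_1}\alpha_{i_2}, \ \ldots, \ s_{i_1} \cdots s_{i_{p-1}}\alpha_{i_p}\} \ .
$$
The theorem of Garland and Lepowsky (\cite{GL}, see also \cite[Section 3.2]{Ku}) states that $H_p(\n)$ is a direct sum of irreducible $\g$-modules, indexed by the elements $w$ of length $p$ such that $\Phi_w$ contains no root of $\g$. The module indexed by $w$ is generated by the class of the exterior product of the root vectors of the roots $-\gamma$, for $\gamma \in \Phi_w$.

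\begin{proposition}\label{comparison}
Let $X$ be a cominuscule variety.

\noindent(i) The map $\ev \colon \wedge^p \g \to H^0(X, \wedge^p T_X)$ is surjective for all $p$.

\noindent(ii) If $X$ is remote and $p \leq 3$, every cocycle $c \in C^p$ such that $\ev c = 0$ is a coboundary.
\end{proposition}

\begin{proof}
(i) Since $\uu$ acts trivially on $\wedge^p \uu$, this $P$-module is a direct sum of irreducible modules $M_i$, and their highest weight vectors are highest weight vectors of $\g$ in $\wedge^p \g$. These vectors are linearly independent, so the irreducible $\g$-modules $V_i \supset M_i$ which they generate form a direct sum. The bundle $\wedge^p T_X$ is the sum of the bundles $G \times_P M_i^*$. By the Borel-Weil theorem, the restriction $V_i^* \to M_i^*$ induces an isomorphism from $V_i^*$ to $H^0(X, G \times_P M_i^*)$. Hence $\ev$ is the surjection $(\wedge^p \g)^* \to \bigoplus_i V_i^*$.

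(ii) Let $w$ have length $p \leq 3$, and assume that $\Phi_w$ contains no root of $\g$. A reduced word for $w$ begins with $s_0$. Each later letter is equal or adjacent to an earlier one: otherwise its simple root, which is a root of $\g$, would belong to $\Phi_w$. All the letters are therefore at distance at most $2$ from $\alpha_0$, and $\alpha$ has coefficient zero in every $\gamma \in \Phi_w$.

Write $\gamma = j\delta - \beta$, where $j \geq 1$ and $\beta$ is a root of $\g$. The coefficient of $\alpha$ is $1$ in $\delta$ and at most $1$ in $\beta$. Hence $j = 1$ and $\beta$ is a root of $\uu$, so that the root vector of $-\gamma$ lies in $z^{-1}\uu$.

By the theorem just recalled, $H_p(\n)$ is spanned by the classes of the elements of $\wedge^p(z^{-1}\uu_x)$, for $x \in X$. A cocycle such that $\ev c = 0$ vanishes on all of them, and is therefore a coboundary.
\end{proof}

\section{Poisson structures and the Yang-Baxter equation}\label{second}

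\subsection{Formal $r$-matrices}

\begin{definition}
A {\em formal $r$-matrix} is a series
$$
r(z_1,z_2) = \frac{t}{z_1 - z_2} + \rho(z_1,z_2) \ , \qquad \rho \in C^2 \ ,
$$
which satisfies the classical Yang-Baxter equation
\begin{equation}\label{cybe}
[r^{12}, r^{13}] + [r^{12}, r^{23}] + [r^{13}, r^{23}] = 0 \ ,
\end{equation}
where $r^{ij}$ stands for $r(z_i,z_j)$ placed in the factors $i$ and $j$ of $\g^{\otimes 3}$.
\end{definition}

We recall the standard form of this equation \cite{Dr} \cite{ES}. The terms of \eqref{cybe} which do not contain $\rho$ cancel. The terms linear in $\rho$ add up to a non-zero multiple of $d\rho$, and the quadratic terms to a non-zero multiple of $[\rho,\rho]$. We rescale $d$ once and for all so that \eqref{cybe} becomes $d\rho + \frac12[\rho,\rho] = 0$. In terms of the components $\rho_j \in C^2_j$, this reads
\begin{equation}\label{mc}
d\rho_j + o_j = 0 \ , \qquad o_j = \frac12 \sum_{a+b=j+1} [\rho_a, \rho_b] \ , \qquad j \geq 2 \ .
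\end{equation}
Here $o_j$ involves only $\rho_2, \ldots, \rho_{j-1}$, and $o_2 = 0$. The equation for $j=2$ is automatic, because $C^3_2 = 0$.

The {\em gauge group} $\exp(z\g_\OO)$ acts on formal $r$-matrices, an element $g$ acting by ${\rm Ad}_{g(z_1)} \otimes {\rm Ad}_{g(z_2)}$. If $b \in C^1_j$ with $j \geq 2$, then $\exp b$ leaves $\rho_i$ unchanged for $i<j$, and adds to $\rho_j$ the term
$$
\Big[\, b(z_1) \otimes 1 + 1 \otimes b(z_2) \, , \ \frac{t}{z_1 - z_2} \Big] \ ,
$$
which is a fixed non-zero multiple of $db$. Every element of the gauge group is a $z$-adically convergent product of such exponentials.

\subsection{The classification}

\begin{theorem}\label{classification}
Let $X$ be a cominuscule variety.

\noindent(i) For each formal $r$-matrix, $\pi_r = \ev \rho$ is a Poisson structure on $X$, which depends only on the gauge class of $r$.

\noindent(ii) If $X$ is remote, $r \mapsto \pi_r$ is a bijection from the set of gauge classes of formal $r$-matrices to the set of holomorphic Poisson structures on $X$.
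\end{theorem}

\begin{proof}
(i) Applying $\ev$ to \eqref{mc} for $j=3$ gives $[\pi_r,\pi_r] = 0$. A gauge transformation changes $\rho_2$ by a coboundary, on which $\ev$ vanishes.

(ii) Let $\pi$ be a Poisson structure. By Proposition \ref{comparison}(i), there is $\rho_2 \in \wedge^2\g$ such that $\ev\rho_2 = \pi$. Assume that $j \geq 3$ and that $\rho_2, \ldots, \rho_{j-1}$ satisfy \eqref{mc}. Since $d$ is a derivation,
$$
d o_j = \sum_{a+b=j+1} [d\rho_a, \rho_b] = -\frac12 \sum_{a+b+c = j+2} [[\rho_a,\rho_b],\rho_c] = 0 \ ,
$$
by the Jacobi identity. Moreover $\ev o_j = 0$. For $j=3$ this is the equation $[\pi,\pi]=0$, and for $j>3$ it holds because of the weight. By Proposition \ref{comparison}(ii), there is $\rho_j \in C^2_j$ such that $d\rho_j = -o_j$. By induction we obtain a formal $r$-matrix with $\pi_r = \pi$.

Now let $\pi_r = \pi_{r'}$, and assume that $\rho$ and $\rho'$ agree in weights less than $j$. By \eqref{mc}, $\rho'_j - \rho_j$ is a cocycle, and $\ev$ vanishes on it. It is therefore the coboundary of an element of $C^1_j$. After a gauge transformation in $\exp(z^{j-1}\g)$, the two series agree in weight $j$ as well. The product of these transformations converges and takes $r$ to $r'$.
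\end{proof}

\begin{corollary}
If $X$ and $X'$ are remote varieties of the same group, there is a linear isomorphism from $H^0(X,\wedge^2T_X)$ to $H^0(X',\wedge^2T_{X'})$ which matches their Poisson structures. In particular, the cone of Poisson structures on ${\rm Gr}(a,N)$ is the same for all $a$ with $3 \leq a \leq N-3$.
\end{corollary}

\begin{proof}
By Proposition \ref{comparison}, both spaces are isomorphic to $H^2(\n)$. By Theorem \ref{classification}, the Poisson structures correspond in both cases to the classes of the constant terms $\rho_2$ of formal $r$-matrices.
\end{proof}

\begin{example}{\rm
If $\rho_2 \in \wedge^2\g$ satisfies $[\rho_2,\rho_2]=0$, we may take $\rho = \rho_2$. If $[\rho_2,\rho_2]$ is only $\g$-invariant, we obtain the Poisson homogeneous structure defined by $\rho_2$. The elliptic solutions for $\mathfrak{sl}_N$ (see \cite{BD}), multiplied by a scalar so that their residue is $t$, are also formal $r$-matrices.}
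\end{example}

\section{The modular vector field as a translation}\label{third}

In this section, $X$ is any cominuscule variety, $r$ is a formal $r$-matrix, and $\pi = \pi_r$. We define a skew-symmetric operator $R$ on $\g$ by
$$
\rho(0,0) = \sum_i Re_i \otimes e_i \ ,
$$
and we let $\nu(z) \in \g_\OO$ be the image of $\rho(z,z)$ under $a \otimes b \mapsto [a,b]$.

\subsection{Modular vector fields}

On any Poisson manifold, a local holomorphic volume form $\mu$ defines a {\em modular vector field} $Z_\mu$ by $Z_\mu(g) = \dv_\mu H_g$. It is a Poisson vector field (see \cite{We} \cite{Po}), and the definition gives
\begin{equation}\label{modular}
Z_{f\mu} = Z_\mu - \pi^\sharp (d\log f) \ , \qquad [Z_\mu, V] = H_{\dv_\mu V} \ ,
\end{equation}
for each nowhere-vanishing function $f$ and each Poisson vector field $V$. The class of $Z_\mu(x)$ in $T_xX/F_x$ is thus independent of $\mu$. We denote it by $Z(x)$.

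\begin{lemma}\label{formula}
Let $h$ be a grading element at $x \in X$. Then $\pi^\sharp u = (Ru)_X(x)$ for $u \in \uu_x$, and $Z(x)$ is the class of $\frac12 (Rh - \nu(0))_X(x)$.
\end{lemma}

\begin{proof}
The first assertion follows from $H_g = \sum_i \big((e_i)_X\, g\big) (Re_i)_X$. Taking the divergence, we obtain
$$
Z_\mu = \sum_i (Re_i)_X \circ (e_i)_X + \sum_i \dv_\mu\big((Re_i)_X\big) \, (e_i)_X \ .
$$
By skew-symmetry, the first sum is $\frac12\sum_i [(Re_i)_X,(e_i)_X] = -\frac12\nu(0)_X$.

If $b \in \p_x$, the divergence of $b_X$ at $x$ is the trace of $\ad b$ on $\g/\p_x$, which is $-\frac12(h,b)$. Since $\p_x^\perp = \uu_x$, there is $u \in \uu_x$ such that this divergence equals $-\frac12(h+u,b)$ for all $b \in \g$. The value of the second sum at $x$ is then $\frac12(Rh+Ru)_X(x)$.
\end{proof}

\subsection{The subalgebra of an $r$-matrix}

Expanding in powers of $z_2$, we write
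$$
r(z,z_2) = \sum_{i} \sum_{k \geq 0} \xi_{i,k}(z) \otimes e_i z_2^k \ , \qquad \xi_{i,k} \in e_i z^{-k-1} + \g_\OO \ .
$$
Let $W$ be the span of the $\xi_{i,k}$. Then $\g_\KK = W \oplus \g_\OO$. For $a \in \g$, the element of $W$ with polar part $az^{-1}$ is
\begin{equation}\label{hat}
\widehat a = az^{-1} + Ra + O(z) \ .
\end{equation}
Part (ii) of the next lemma comes from a computation of Belavin and Drinfeld \cite{BD2}.

\begin{lemma}\label{W}
(i) $W$ is a Lie subalgebra of $\g_\KK$.

\noindent(ii) The derivation $D = \partial_z - \ad \nu$ of $\g_\KK$ preserves $W$.

\noindent(iii) If $n \in \g_\OO$ normalizes $W$, then $n(0)_X$ is a Poisson vector field.
\end{lemma}

\begin{proof}
(i) Write \eqref{cybe} as $[r^{12},r^{13}] = -[r^{12}+r^{13},r^{23}]$, and expand in $z_2$ and $z_3$. The coefficients on the left are the brackets of the $\xi_{i,k}$. Those on the right are finite linear combinations of the $\xi_{i,k}$.

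(ii) Apply the Lie bracket to the last two factors in \eqref{cybe}, and set $z_3 = z_2$. If $r = \sum a \otimes b$, the term $[r^{12},r^{13}]$ gives $Q = \sum [a,a'] \otimes [b,b']$, where the sum is over two copies of $r(z_1,z_2)$. For a $\g$-valued function $b$, the same operation takes
$$
[\,b(z_2) \otimes 1 + 1 \otimes b(z_3) \, , \ r(z_2,z_3)]
$$
to $\sum_i [[\partial_z b,e_i],e_i] + [b,\nu] = Db$. Therefore $Q + (1 \otimes D)r = 0$.

Exchanging the two factors and the two variables changes $r$ into $-r$ and leaves $Q$ unchanged. Hence $(D \otimes 1)r = Q$. By (i), the coefficients of $Q$ in its expansion in $z_2$ belong to $W$.

(iii) Let $n = n_0 + n_1z + \cdots$. For $a \in \g$, the element $[n,\widehat a]$ of $W$ has polar part $[n_0,a]z^{-1}$. Comparing constant terms with \eqref{hat} gives
$$
R[n_0,a] - [n_0,Ra] = [n_1,a] \ .
$$
Up to sign, the Lie derivative of $\pi$ along $(n_0)_X$ is therefore the bivector whose value on $u,u' \in \uu_x$ is $([n_1,u],u') = (n_1,[u,u']) = 0$.
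\end{proof}

\subsection{The curve}

Let $A$ be the ring of the $f \in \KK$ such that $fW \subset W$.

\begin{proposition}\label{curve}
(i) There is an integral projective curve $E$, with a smooth point $o$ whose completed local ring is $\OO$, such that $E \setminus \{o\} = \operatorname{Spec} A$. The $A$-module $W$ is finitely generated, and $W \otimes_A \KK = \g_\KK$.

\noindent(ii) There is a connected commutative algebraic group $T$ of automorphisms of $E$ whose Lie algebra is $\C\,\partial_z$.
\end{proposition}

\begin{proof}
(i) If $f \in A \cap z\OO$, then each element of $W$ is sent into $W \cap \g_\OO = 0$ by some power of $f$, so that $f=0$. Hence $A \cap \OO = \C$.

We next show that $A$ contains elements with a pole of any sufficiently large order. By Burnside's theorem, $\operatorname{End}\g$ is spanned by the non-empty products $\ad a_1 \cdots \ad a_l$ of length at most some $l_0$. The subalgebra $W$ contains an element with leading term $az^{-k}$ for each non-zero $a \in \g$ and each $k \geq 1$. It follows that, for $M \in \operatorname{End}\g$ and $k \geq l_0$, there is a $\KK$-linear operator of the form $Mz^{-k} + O(z^{-k+1})$ which preserves $W$.

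By Formanek's theorem \cite{Fo}, there is a multilinear polynomial $P$ in $s$ non-commuting variables whose values on square matrices of size $\dim\g$, over any field of characteristic zero, are scalar and not all zero. Choose $M_1, \ldots, M_s$ such that $P(M_1, \ldots, M_s) = 1$. Evaluating $P$ on the operators above, we obtain an element $z^{-k} + O(z^{-k+1})$ of $A$ for each $k \geq sl_0$.

Fix $f \in A$ with a pole of order $l>0$. In each residue class modulo $l$, choose an element of $A$ with a pole of the least possible order. These $l$ elements form a basis of $A$ over $\C[f]$, and a basis of $\KK$ over $\C((f^{-1}))$. In the same way, the $\xi_{i,k}$ with $k<l$ form a basis of $W$ over $\C[f]$, and a basis of $\g_\KK$ over $\C((f^{-1}))$. Therefore $\operatorname{Spec} A$ is an integral affine curve with a single place at infinity, the completion of its function field at this place is $\KK$, and the assertions on $W$ hold.

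(ii) For $f \in A$ and $\xi \in W$, Lemma \ref{W}(ii) shows that
$$
(\partial_z f)\,\xi = D(f\xi) - fD\xi \in W \ .
$$
Thus $\partial_z$ preserves both $A$ and $\OO$, and is a global vector field on $E$. Let $T$ be the Zariski closure of its flow in the algebraic group $\operatorname{Aut}^0(E)$. This group is connected and commutative. Its Lie algebra consists of vector fields which commute with $\partial_z$, and these are the constant multiples of $\partial_z$.
\end{proof}

\begin{remark}{\rm
The group $T$ is an elliptic curve, the multiplicative group or the additive group. This is the origin of the trichotomy of \cite{BD}; see \cite{Ab}. We shall not need to distinguish the three cases.}
\end{remark}

\subsection{A family of sheaves of Lie algebras}

For $x \in X$, we set
$$
\Lambda_x = z^{-1}\uu_x \oplus \p_x \oplus z\g_\OO \ .
$$
If $h$ is a grading element at $x$, then $\Lambda_x$ is the image of $\g_\OO$ under the automorphism $z^{-\ad h}$ of $\g_\KK$. It is therefore a Lie algebra over $\OO$ which is its own normalizer in $\g_\KK$, and it is preserved by the derivation $\partial_z + z^{-1}\ad h$.

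Let $\WW_x$ be the coherent sheaf of Lie algebras on $E$ whose module of sections over $E \setminus \{o\}$ is $W$, and whose completed stalk at $o$ is $\Lambda_x$. The spaces $\Lambda_x/z\g_\OO$ form a subbundle of the trivial bundle on $X$ with fiber $z^{-1}\g_\OO/z\g_\OO$. Hence the $\WW_x$ form a flat family over $X$, and the sheaves $\tau^*\WW_x$ form a flat family over $X \times T$.

We say that a tangent vector to the base of such a family is {\em trivial} if the corresponding first-order deformation of the sheaf of Lie algebras is trivial. Since $\tau$ is an automorphism of $E$, the condition that $(v,c\,\partial_z)$ be trivial at $(x,\tau)$ does not depend on $\tau$. We denote by $\mathcal E_x$ the space of the $v \in T_xX$ such that $(v,c\,\partial_z)$ is trivial for some $c \in \C$.

\begin{proposition}\label{directions}
The space $\mathcal E_x$ contains $F_x$ and the vectors $Z_\mu(x)$. Each element of $\mathcal E_x$ is the sum of an element of $F_x$, a multiple of $Z_\mu(x)$, and the value at $x$ of a global Poisson vector field on $X$.
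\end{proposition}

\begin{proof}
Let $v = b_X(x)$, with $b \in \g$, and let $\epsilon^2=0$. The first-order deformation of $\WW_x$ along $v$ is constant away from $o$, and its completed stalk at $o$ is $(1+\epsilon \ad b)\Lambda_x[\epsilon]$.

By definition, $v \in \mathcal E_x$ if and only if there is an isomorphism from $\WW_x[\epsilon]$ to this deformation which reduces to the identity and covers the automorphism $1 + \epsilon c\,\partial_z$ of $\mathcal O_E[\epsilon]$, for some $c$. Over $E \setminus \{o\}$, such an isomorphism is of the form $1+\epsilon D'$, where $D' - cD$ is an $A$-linear derivation of $W$. By Proposition \ref{curve}(i), the latter extends to a $\KK$-linear derivation of $\g_\KK$, which is inner. Thus
$$
D' = cD + \ad(\xi + n) \ , \qquad \xi \in W \ , \quad n \in \g_\OO \ ,
$$
where $n$ normalizes $W$. Conversely, any such $c$, $\xi$ and $n$ define an isomorphism over $E \setminus \{o\}$.

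This isomorphism extends across $o$ if and only if $D' - \ad b$ preserves $\Lambda_x$. Since
$$
D = (\partial_z + z^{-1}\ad h) - \ad(hz^{-1} + \nu) \ ,
$$
the condition is
$$
\xi + n - b - c\,(hz^{-1} + \nu) \in \Lambda_x \ .
$$
On polar parts, it says that $\xi = \widehat{ch+u}$ for some $u \in \uu_x$. On constant terms, by \eqref{hat}, it then says that
$$
b \equiv Ru + c\,(Rh - \nu(0)) + n(0) \pmod{\p_x} \ .
$$
The second assertion follows from Lemmas \ref{formula} and \ref{W}(iii). The first is obtained by taking $n=0$, with $c$ and $u$ arbitrary.
\end{proof}

\section{Degeneracy loci}\label{fourth}

\subsection{Minimal invariant subvarieties}

Let $(X,\pi)$ be a projective Poisson manifold. We call a locally closed subvariety {\em invariant} if it is preserved, locally, by the flows of all local Hamiltonian and modular vector fields. It is enough that these vector fields be tangent to it on a dense set of smooth points. The loci $D_{2k}$ and their complements are invariant, as are the irreducible components and the singular locus of an invariant subvariety.

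\begin{definition}
A non-empty invariant locally closed subvariety $U$ is {\em minimal} if its only invariant Zariski-closed subsets are $\emptyset$ and $U$.
\end{definition}

A minimal subvariety is irreducible and smooth, and $\pi$ has constant rank on it. The spaces $F_y$ then form a regular foliation $F$ of $U$. We say that $U$ is {\em unimodular} if there is a closed, nowhere-vanishing holomorphic $q$-form on $U$ whose kernel is $F$, where $q$ is the codimension of $F$ in $U$. For $q=0$ the condition is empty.

\begin{theorem}\label{unimodular}
Let $X$ be a cominuscule variety, and let $\pi = \pi_r$ for a formal $r$-matrix $r$. Then every minimal invariant subvariety $U$ of $X$ is unimodular.
\end{theorem}

\begin{proof}
We first show that $T_yU \subset \mathcal E_y$ for some $y \in U$. Apply Lemma \ref{KS} of the Appendix to the family $\tau^*\WW_y$ over $U \times T$. We obtain a smooth morphism, defined on a dense open subset of $U \times T$, whose vertical tangent vectors are exactly the trivial ones. Let $L$ be a connected component of a non-empty fiber, and let $U'$ be the closure in $U$ of its projection.

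By generic smoothness, the tangent space of $U'$ at a general point $y$ is the projection of a tangent space of $L$. It is therefore equal to $\mathcal E_y \cap T_yU$. By Proposition \ref{directions}, it contains $F_y$ and $Z_\mu(y)$. Hence $U'$ is invariant, $U' = U$ by minimality, and $T_yU \subset \mathcal E_y$.

Now let $\vv$ be the direct sum of $\C Z$ and the space of global Poisson vector fields on $X$. Each $V \in \vv$ defines an algebraic section $\overline V$ of the vector bundle $T_X|_U/F$, locally represented by a Poisson vector field. By \eqref{modular}, the bracket of such a representative with a Hamiltonian or modular vector field is Hamiltonian. The section $\overline V$ is thus preserved by the flows of these vector fields. The closed subsets
$$
\{y \in U \mid \overline V(y) = 0\} \qquad \text{and} \qquad \{y \in U \mid \overline V(y) \in T_yU/F_y\}
$$
are then invariant, and each of them is either empty or equal to $U$.

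By the first step and Proposition \ref{directions}, there are $V_1, \ldots, V_q \in \vv$ whose values at one point form a basis of $T_yU/F_y$. Applying the preceding observation to their linear combinations, we see that $\overline V_1, \ldots, \overline V_q$ form a frame of $T_U/F$ over the whole of $U$.

Let $\eta$ be the $q$-form on $U$ with kernel $F$ such that $\eta(\overline V_1, \ldots, \overline V_q) = 1$. For each Hamiltonian vector field $H$, we have $\iota_H\eta = 0$ and $\mathcal L_H\eta = 0$, hence $\iota_H d\eta = 0$. A $(q+1)$-form whose kernel contains a distribution of codimension $q$ vanishes. Therefore $\eta$ is closed.
\end{proof}

\subsection{The boundary of a unimodular subvariety}

The next proposition holds on any Fano manifold. It is close to \cite[Proposition 4.1]{DPPT}, and we give a direct proof.

\begin{proposition}\label{boundary}
Let $(X,\pi)$ be a Fano Poisson manifold, and let $U$ be a unimodular minimal invariant subvariety on which $\pi$ has rank $2m>0$. Then $\overline U \setminus U$ is non-empty, of dimension at least $2m-1$.
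\end{proposition}

\begin{proof}
Let $\dim U = 2m+q$, and let $\eta$ be a closed holomorphic $q$-form on $U$ with kernel $F$, with $\eta=1$ if $q=0$. Since $\pi^m$ trivializes $\wedge^{2m}F$, there is a holomorphic volume form $\Omega$ on $U$ such that $\iota_{\pi^m}\Omega = \eta$. For every $(1,0)$-form $\beta$ on $U$,
\begin{equation}\label{contraction}
\beta \wedge \eta = \kappa \, \iota_{(\pi^\sharp\beta) \wedge \pi^{m-1}}\Omega \ ,
\end{equation}
where $\kappa$ is a non-zero constant.

Since $X$ is Fano, its canonical bundle has a Hermitian metric such that $\Theta = i\,\partial\bar\partial\log|\mu|^2$ is a K\"ahler form, where $\mu$ is any local holomorphic volume form on $X$. By \eqref{modular},
$$
\widetilde Z = Z_\mu + \pi^\sharp(\partial\log|\mu|^2)
$$
is a globally defined smooth vector field of type $(1,0)$, and it is tangent to $U$. Consider the $(q+1,0)$-form
$$
\psi = \kappa \, \iota_{\widetilde Z \wedge \pi^{m-1}}\Omega
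$$
on $U$. By \eqref{contraction}, it differs locally from $\partial\log|\mu|^2 \wedge \eta$ by a holomorphic form. Therefore
\begin{equation}\label{exact}
\bar\partial\psi = i\,\Theta \wedge \eta \ .
\end{equation}

Assume that $\overline U \setminus U$ is empty or of dimension at most $2m-2$. Embed $X$ in a projective space, and intersect $\overline U$ with a general linear subspace of codimension $2m-1$. We obtain a compact manifold $S \subset U$ of dimension $q+1$. The linear subspaces which meet some leaf of $F$ transversally at some point form a non-empty open set, so we may assume that $\eta|_S$ is not identically zero. Then
$$
i^{q^2}\int_S \Theta \wedge \eta \wedge \bar\eta > 0 \ .
$$
On the other hand, $\partial\psi$ vanishes on $S$ because of its type, and $d\bar\eta = 0$. By \eqref{exact} and Stokes' theorem,
$$
i\int_S \Theta \wedge \eta \wedge \bar\eta = \int_S d(\psi \wedge \bar\eta) = 0 \ ,
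$$
which is a contradiction.
\end{proof}

\subsection{Bondal's conjecture}

We now combine the preceding results.

\begin{theorem}\label{bondal}
Let $X$ be an irreducible compact Hermitian symmetric space other than a projective space, a quadric or a Grassmannian ${\rm Gr}(2,N)$, and let $\pi$ be any holomorphic Poisson structure on $X$. For each integer $k$ such that $0 \leq 2k < \dim X$, the locus $D_{2k}$ has an irreducible component of dimension at least $2k+1$.
\end{theorem}

\begin{proof}
The variety $X$ is remote, so $\pi = \pi_r$ for a formal $r$-matrix $r$, by Theorem \ref{classification}. If $D_{2k} = X$, there is nothing to prove. Otherwise, let $U$ be minimal among the non-empty invariant Zariski-closed subsets of $X \setminus D_{2k}$. It is a minimal invariant subvariety, the rank $2m$ of $\pi$ on $U$ is at least $2k+2$, and $\overline U \setminus U \subset D_{2k}$. By Theorem \ref{unimodular} and Proposition \ref{boundary},
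$$
\dim D_{2k} \geq \dim(\overline U \setminus U) \geq 2m-1 \geq 2k+1 \ . \qedhere
$$
\end{proof}

\begin{remark}{\rm
Remoteness is used only to produce the $r$-matrix. On the excluded cominuscule varieties, the same proof gives Bondal's bound for the Poisson structures of the form $\pi_r$.}
\end{remark}

\section{Appendix: Trivial directions in a family of sheaves}\label{appendix}

The following lemma says that, for a family of sheaves of Lie algebras, the kernel of the Kodaira-Spencer map is generically an algebraically integrable foliation.

\begin{lemma}\label{KS}
Let $E$ be a projective variety and $S$ a smooth irreducible variety. Let $\WW$ be a coherent sheaf on $E \times S$, flat over $S$, with a Lie bracket which is bilinear over the structure sheaf. Then there are a dense open subset $S^\circ \subset S$ and a smooth morphism $\phi \colon S^\circ \to B$ such that, at each point of $S^\circ$, the kernel of $d\phi$ is the space of trivial tangent vectors.
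\end{lemma}

\begin{proof}
Fix an ample line bundle $\mathcal O_E(1)$. Choose $l$ such that all the sheaves $\WW_s(l)$ are globally generated and have no higher cohomology. After shrinking $S$, we may trivialize the vector bundle with fibers $H^0(E,\WW_s(l))$. Let $N$ be its rank.

Consider the quotients $\mathcal O_E(-l)^N \to \mathcal F$, with the Hilbert polynomial of the $\WW_s$, such that $\mathcal F(l)$ has no higher cohomology and $\C^N \to H^0(E,\mathcal F(l))$ is bijective. Their flat families are represented by an open subscheme of a Quot scheme. The additional datum of a homomorphism $\mathcal F \otimes \mathcal F \to \mathcal F$ is represented by a scheme $Q$ of finite type over this subscheme (see \cite{Ni} for both facts). The group $GL_N$ acts on $Q$, and our family defines a morphism $f \colon S \to Q$.

An isomorphism between two such families over a local base is the same as a change of basis of $\C^N$ over this base which takes one point of $Q$ to the other. Applying this to the dual numbers, we see that $v \in T_sS$ is trivial if and only if $df(v)$ is tangent to the orbit of $f(s)$.

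Let $Q'$ be the closure of $GL_N \cdot f(S)$, with its reduced structure. By Rosenlicht's theorem \cite{Ro}, there are a dense invariant open subset $Q'' \subset Q'$ and a morphism $\chi \colon Q'' \to B$ whose fibers are the orbits. By generic smoothness, we may shrink $Q''$, keeping it invariant, so that $\chi$ is smooth. The kernel of $d\chi$ is then the tangent space to the orbit. Since $Q''$ is invariant and dense, it meets $f(S)$, and $\phi = \chi \circ f$ is dominant. It remains to restrict $\phi$ to a dense open subset of $f^{-1}(Q'')$ on which it is smooth.
\end{proof}

\end{document}
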